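# The Border of Tractability in Hedonic Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Many classes of hedonic games arise by lifting preferences over agents to preferences over coalitions. Peters and Elkind gave simple conditions on such a lifting that make it NP-hard to decide whether a stable outcome exists. We give conditions that are both necessary and sufficient. For every monotone lifting of strict preferences that is averse to enemies, core existence is either solvable in polynomial time or NP-hard. The polynomial case arises exactly when a triple is worth essentially no more than its worst member and every larger coalition is worth less than its median member. Equivalently, it arises exactly when the lone wolf theorem of matching theory holds. We prove dichotomies of the same kind for the strict core and for strong individual stability, and show that strong Nash stability is intractable for every lifting. The criteria are easy to apply. For example, if agents judge a coalition by its $q$-quantile, the core is tractable up to $q=1/4$ and the strict core up to $q=1/2$, and both are NP-hard beyond these values.

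## 1 Introduction

In a hedonic game [Drèze and Greenberg, 1980; Bogomolnaia and Jackson, 2002], agents must be divided into coalitions, and each agent cares only about who is in hers. The basic algorithmic question is whether some partition is *stable* against deviations. There are exponentially many coalitions, so one usually lets agents evaluate each other and then *lifts* these evaluations to coalitions, for instance by taking their sum, mean, median or minimum.

Most of the liftings that have been studied lead to hard problems. Core existence is $\Sigma_2^p$-complete for the sum [Woeginger, 2013] and for the mean [Aziz *et al.*, 2019]. With ties, it is NP-complete even if only pairs may form [Ronn, 1990]. For strict preferences there are a few exceptions, including the stable roommates problem [Irving, 1985] and games with $\mathcal W$- or $\mathcal{WB}$-preferences, where the worst member of a coalition is decisive [Cechlárová and Hajduková, 2004a; 2004b].

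Peters and Elkind [2015] looked for the common causes of this hardness. For agents who are averse to enemies, they showed that ties make core existence NP-hard, and that so does a sufficient appreciation of triples. They hoped that such conditions would help to locate the formalisms that admit efficient algorithms. Their conditions are only sufficient, however, as are the later meta-theorems of Zech and Bullinger [2025] on deviation dynamics. They do not tell us which liftings are tractable.

In this paper, we answer this question for all monotone liftings of strict preferences that are averse to enemies. A lifting may be ordinal or cardinal, and may treat coalitions of different sizes in unrelated ways. For the core, the strict core and strong individual stability, we prove a dichotomy whose border lies at the *median* of a coalition. Below it, an algorithm for stable roommates solves the problem. A single set of evaluations on the wrong side of it, of any size, makes the problem NP-hard. For the other four stability concepts considered by Peters and Elkind, every lifting is intractable. This follows from their work for two of the concepts, and we prove it for the other two.

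The proof also identifies one cause of hardness common to all three dichotomies. The *lone wolf theorem* says that all stable matchings leave the same agents alone [Gale and Sotomayor, 1985]. We show that the tractable liftings are precisely those for which this theorem remains true. Table 1 lists some consequences.

| Value of a coalition | CR, SIS | SCR | SNS, SSNS |
|---|---|---|---|
| Worst member ($\mathcal W$, $\mathcal{WB}$) | (P) | (P) | coNP-h. |
| Mean of the worse half | P | P | coNP-h. |
| $q$-quantile, $q\le 1/4$ | P | P | coNP-h. |
| $q$-quantile, $1/4<q\le 1/2$ | NP-h. | P | coNP-h. |
| $q$-quantile, $q>1/2$; best member | NP-h. | NP-h. | coNP-h. |
| Midrange | NP-h. | NP-h. | coNP-h. |
| Sum, mean | (NP-h.) | (NP-h.) | (NP-h.) |

*Table 1: Existence of stable outcomes when preferences over agents are strict and coalitions with an enemy are unacceptable. Parentheses mark entries already known for the first concept named in the column. See Section 6.*

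## 2 Preliminaries

A *hedonic game* consists of a set $N$ of $n$ agents, each with a weak order $\succcurlyeq_i$ on the coalitions that contain her. For a partition $\pi$ of $N$, the coalition of $i$ is $\pi(i)$. A coalition is *individually rational* (IR) if no member strictly prefers being alone. A partition is IR if all its coalitions are.

A non-empty coalition *CR-blocks* $\pi$ if all its members strictly prefer it to their coalitions in $\pi$. It *SCR-blocks* $\pi$ if all weakly prefer it and at least one does so strictly. These notions define the *core* (CR) and the *strict core* (SCR).

Three further concepts allow deviators to join other agents [Karakaya, 2011; Aziz and Brandl, 2012]. A non-empty set $H$ can *reach* $\pi'$ from $\pi$ if any two agents outside $H$ are together in $\pi'$ exactly when they are together in $\pi$. In this situation:

- $H$ *SSNS-blocks* $\pi$ if all its members weakly prefer $\pi'$ and one does so strictly.
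- $H$ *SNS-blocks* $\pi$ if all its members strictly prefer $\pi'$.
- $H$ *SIS-blocks* $\pi$ if all its members strictly prefer $\pi'$, and everyone who shares a coalition of $\pi'$ with one of them weakly prefers $\pi'$.

These give *strict strong Nash stability*, *strong Nash stability* and *strong individual stability*. A partition is *$\alpha$-stable* if nothing $\alpha$-blocks it. We have SSNS $\Rightarrow$ SNS $\Rightarrow$ SIS $\Rightarrow$ CR $\Rightarrow$ IR and SCR $\Rightarrow$ SIS.

Finally, a partition is *Nash stable* (NS) if no single agent gains by moving to another, possibly empty, coalition. It is *individually stable* (IS) if every such profitable move harms someone in the coalition joined. The problem $\alpha$-EXISTENCE asks whether a given game has an $\alpha$-stable partition.

## 3 Properties of Preferences

A *grade* is a non-zero rational number. Each agent $i$ gives distinct grades $v_i(j)$ to the other agents $j$. Those with positive grades are her *friends*, and the rest are her *enemies*. Write $v_i(S)=\{v_i(j): j\in S\setminus\{i\}\}$. A weak order $\succcurlyeq$ on finite sets of grades then defines a game by
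$$S\succcurlyeq_i T\iff v_i(S)\succcurlyeq v_i(T).$$
Thus $\varnothing$ stands for being alone, and $\{x\}$ for a pair with a partner of grade $x$. We call $\succcurlyeq$ a *lifting* if it has the following three properties.

*Friendly.* If $x>0$, then $\{x\}\succ\varnothing$.

*Monotone.* If $A\succ\varnothing$ and $B$ is obtained from $A$ by raising every grade, then $B\succ A$.

*Averse.* If at least half of the grades in a non-empty set $A$ are negative, then $\varnothing\succ A$.

The first two properties give $\{y\}\succ\{x\}\succ\varnothing$ for $y>x>0$, which Peters and Elkind call consistency on pairs. The third is their strict $\{0\text{-}1\}$- and $\{a\text{-}a\}$-toxicity for all $a\ge1$.

A *rule* is a friendly and monotone weak order on finite sets of positive grades. Every rule becomes a lifting *with vetoes* if we rank all sets containing a negative grade last. This is the usual model of incomplete preference lists.

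Call $A=\{a_1<\dots<a_m\}$ *acceptable* if $A\succcurlyeq\varnothing$. Its *median* is $\operatorname{med}A=a_{\lceil m/2\rceil}$, which by aversion is positive if $A$ is acceptable. The next definition describes the border.

*Wild sets.* Let $A$ be acceptable.

- If $m=2$, then $A$ is both *CR-wild* and *SCR-wild* if $A\succcurlyeq\{z\}$ for some $z>a_1$.
- If $m\ge3$, then $A$ is *CR-wild* if $A\succcurlyeq\{\operatorname{med}A\}$, and *SCR-wild* if $A\succ\{\operatorname{med}A\}$.

No other set is wild. From now on, $\alpha\in\{\mathrm{CR},\mathrm{SCR}\}$. A coalition $S$ is *$\alpha$-wild for $i$* if $v_i(S)$ is $\alpha$-wild. A lifting or rule is *$\alpha$-tame* if it has no $\alpha$-wild set.

The median matters because a stable coalition must resist every pair inside it. On average, each member must turn down half of the others.

**Lemma 1.** *Let $S$ be an IR coalition with $|S|\ge4$ that is $\alpha$-wild for none of its members.*

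(a) *If $\alpha=\mathrm{CR}$, then $S$ contains a pair whose members both strictly prefer it to $S$.*

(b) *If $\alpha=\mathrm{SCR}$, then either $S$ contains a pair whose members both weakly prefer it to $S$, one of them strictly, or $S$ splits into pairs so that everyone is indifferent between her pair and $S$.*

*In both cases, if $S$ SCR-blocks a partition, then some pair $\alpha$-blocks that partition.*

*Proof.* Let $k=|S|$, and draw an arc $i\to j$ inside $S$ if $v_i(j)\ge\operatorname{med}v_i(S)$. Each member has at least $k/2$ outgoing arcs, so there are at least $\binom k2+k/2$ arcs. Hence at least $k/2$ pairs carry arcs in both directions.

An arc $i\to j$ implies $\{i,j\}\succcurlyeq_i S$. The preference is strict unless $\alpha=\mathrm{SCR}$ and $j$ is the median for $i$. This proves (a). If the first alternative of (b) fails, then each pair with two arcs consists of indifferent agents who are each other's medians. Such pairs are disjoint, so they cover $S$.

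The last claim follows by transitivity. When $S$ splits, take the pair of a member who strictly prefers $S$ to the partition. ∎

## 4 Classification Results

Fix a lifting. An instance is the table of grades. For the algorithm, we assume that sets of at most two grades can be compared in polynomial time. A lifting has the *lone wolf property* for a stability concept if, in each of its games, all stable partitions leave the same agents alone.

**Theorem 1.** *Let $\succcurlyeq$ be a lifting and let $\alpha\in\{\mathrm{CR},\mathrm{SCR}\}$.*

(i) *If $\succcurlyeq$ is $\alpha$-tame, then $\alpha$-EXISTENCE is solvable in polynomial time, and the lone wolf property holds for $\alpha$.*

(ii) *Otherwise, $\alpha$-EXISTENCE is NP-hard, and the lone wolf property fails for $\alpha$.*

*The same dichotomy holds for SIS, with CR-tameness as the criterion.*

**Remark 1.** In the hard instances, each agent has a bounded number of friends, whose grades come from a finite set that depends only on the lifting.

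**Remark 2.** Neither aversion nor monotonicity can be omitted. The $\mathcal B$-preferences of Cechlárová and Romero-Medina [2001] are not averse. They have wild sets, yet their strict core is never empty. For monotonicity, order singletons by grade, rank $\{1,2\}$ first, and make all other sets of two or more grades unacceptable. Then $\{1,2\}$ is wild. However, the IR triples are disjoint and must all form, and what remains is a roommates instance.

Part (i) comes from an explicit description of the games that have stable outcomes. Put $v_i(i)=0$. A permutation $\sigma$ of $N$ is *stable* if

- whenever $\sigma(i)\ne i$, agents $i$ and $\sigma(i)$ are mutual friends and $v_i(\sigma(i))\ge v_i(\sigma^{-1}(i))$; and
- no mutual friends $i,j$ satisfy both $v_i(j)>v_i(\sigma^{-1}(i))$ and $v_j(i)>v_j(\sigma^{-1}(j))$.

Tan [1991], who calls these stable partitions, proved that a stable permutation exists and can be found in polynomial time. He also proved that all stable permutations have the same odd cycles, including fixed points. Splitting an even cycle into consecutive transpositions preserves stability.

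**Theorem 2.** *Consider a game of an $\alpha$-tame lifting, and a stable permutation $\sigma$ with no even cycle longer than two. The game has an $\alpha$-stable partition if and only if*

(1) *all cycles of $\sigma$ have length at most three, and*

(2) *each agent $i$ on a 3-cycle prefers that triple to $\{i,\sigma^{-1}(i)\}$, weakly if $\alpha=\mathrm{CR}$ and strictly if $\alpha=\mathrm{SCR}$.*

*In that case the cycles of $\sigma$ form a partition that is $\alpha$-stable and SIS-stable. In every $\alpha$-stable partition, the agents who are alone are the fixed points of $\sigma$.*

This extends the approach of Cechlárová and Hajduková [2004a; 2004b], who solved $\mathcal W$- and $\mathcal{WB}$-games through the odd cycles of the roommates problem. By Theorem 1, no algorithm reaches any further lifting unless P = NP.

Hardness survives a weaker form of aversion, under which coalitions with many enemies may still be IR. A *network* is a graph in which each agent gives distinct grades to her neighbours. Given a rule, a game *realizes* a network with positive grades if each agent

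- ranks the coalitions consisting of herself and some of her neighbours according to the rule, and
- strictly prefers every pair with a neighbour to every coalition $S$ that contains fewer than $|S|/2$ of her neighbours.

The second condition is the weak toxicity of Peters and Elkind.

**Theorem 3.** *Fix a rule that is not $\alpha$-tame. Let $\mathcal C$ be a class of games such that, for networks with grades from any fixed finite set of positive numbers, a realization in $\mathcal C$ can be computed in polynomial time. Then $\alpha$-EXISTENCE and SIS-EXISTENCE are NP-hard for $\mathcal C$.*

For the remaining concepts, every lifting is intractable. NS- and IS-EXISTENCE are NP-hard by Theorem 2 of Peters and Elkind [2015]. That theorem requires consistency on pairs and strict $\{0\text{-}1,1\text{-}1,2\text{-}5\}$-toxicity, which every lifting satisfies. Our last result completes the classification.

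**Theorem 4.** *For every lifting, SNS- and SSNS-EXISTENCE are coNP-hard.*

## 5 The Reductions

We prove Theorem 1(ii) here. Theorems 2, 3 and 4 are proved in Appendices A, B and C.

All we know about the lifting is that it has some wild set. We take a smallest one, so that Lemma 1 controls the smaller coalitions, and build from it a gadget that violates the lone wolf property. Copies of this gadget then encode satisfiability.

### Certifying stability

Let $\pi$ be IR. Agent $i$ *rejects* $j$ if $j$ is her enemy, or if $v_i(\pi(i))\succcurlyeq\{z\}$ for some $z>v_i(j)$. In that case $i$ strictly prefers $\pi(i)$ to $\{i,j\}$. She also strictly prefers $\pi(i)$ to every triple that contains $i$ and $j$ and is not wild for her. Indeed, such a triple is either unacceptable, or contains no enemy and is worse than $\{z\}$.

An IR partition $\pi$ is *$\alpha$-certified* if the following hold.

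- **(C1)** Of any two agents in different coalitions, one rejects the other.
- **(C2)** Each triple properly contained in a coalition of $\pi$ has a member who rejects another.
- **(C3)** No pair contained in a coalition of $\pi$ $\alpha$-blocks $\pi$.
- **(C4)** Each coalition not in $\pi$ that is $\alpha$-wild for some member has a member who strictly prefers $\pi$.

**Lemma 2.** *An $\alpha$-certified partition $\pi$ has the following property.*

(†) *Every coalition that SCR-blocks $\pi$ is a pair inside a coalition of $\pi$, and does not $\alpha$-block $\pi$.*

*In any hedonic game, (†) implies that $\pi$ is $\alpha$-stable and SIS-stable.*

*Proof.* Let $S$ SCR-block $\pi$. Then $S$ is IR, $|S|\ge2$ and $S\notin\pi$. By (C4), $S$ is $\alpha$-wild for no member. If $|S|\le3$, then no member rejects another, so by (C1) and (C2), $S$ is a pair inside a coalition of $\pi$. Together with (C3), this shows that no pair $\alpha$-blocks $\pi$. Lemma 1 now excludes $|S|\ge4$, which proves (†).

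Clearly (†) implies $\alpha$-stability, and hence core stability. Suppose $H$ SIS-blocks $\pi$ by reaching $\pi'$. For each $i\in H$, the coalition $\pi'(i)$ SCR-blocks $\pi$, so it is a pair $\{i,j\}\subsetneq\pi(i)$. Core stability gives $j\notin H$. Take a third agent $i'\in\pi(i)$. She is separated from $j$, so $i'\in H$. By the same reasoning, $\pi'(i')=\{i',j'\}$ for some $j'\in\pi(i)\setminus H$. But then $j$ and $j'$ are agents outside $H$ who have been separated, a contradiction. ∎

### Switches

Let $A=\{a_1<\dots<a_m\}$ be an $\alpha$-wild set of minimum size, and put $h=\lceil m/2\rceil$. We turn a network into a game by letting each agent give further distinct negative grades to her non-neighbours.

A network is *sparse* if it has a family of cliques of size $m+1$, called *blocks*, such that any two blocks share at most one agent and every cycle of length 3 or 4 lies in a block.

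**Lemma 3.** *In a sparse network, two members of a coalition $S$ who each have at least $|S|/2$ neighbours in $S$ are adjacent. In particular, every IR coalition is a clique.*

*Proof.* Otherwise they have two common neighbours among the other $|S|-2$ members. This gives a 4-cycle that lies in no clique. In an IR coalition with $|S|\ge2$, aversion gives each member at least $|S|/2$ friends. ∎

A clique of size at least three lies in a block. By the minimality of $m$, an IR coalition that is $\alpha$-wild for a member is therefore a whole block. So for an IR partition into singletons, edges and blocks, it suffices to check (C1) on edges, (C2) and (C3) on the blocks that form, and (C4) on the other blocks.

A *switch* is a sparse network with an agent $t$ who has just one neighbour $p$, together with two $\alpha$-certified partitions into singletons, edges and blocks:
$$\pi_{\rm on}\ni\{t,p\}\qquad\text{and}\qquad\pi_{\rm off}\ni\{t\}.$$
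By Lemma 2, a switch violates the lone wolf property for $\alpha$ and for SIS.

**Lemma 4.** *There is a switch.*

*Proof.* A *pendant* of $i$ is a new agent whose only neighbour is $i$, and who gives her a positive grade.

**Case 1: some singleton is strictly better than $A$.** Choose $g>a_m$ with $\{g\}\succ A$. Choose also a positive grade $f\notin A$, with $a_{h-1}<f<a_h$ if $m\ge3$, and slightly above $a_1$ if $m=2$. As $A$ is wild,
$$A\succcurlyeq\{z\}\quad\text{for some }z>f.\tag{1}$$

We construct a block $K$ and a set $X\subseteq K$ with $1\le|X|<|K|/2$. Each member distributes the grades of $A$ among the others so that:

- **(B1)** Of any two members, one gives the other at most $a_h$.
- **(B2)** Of any two members both in $X$ or both outside $X$, one gives the other less than $f$.

Grades not specified below are assigned arbitrarily.

- If $m=2$, let $K=\mathbb Z_3$ and $X=\{0\}$. Agent $i$ gives $a_1$ to $i+1$.
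- If $m=2h-1\ge3$, let $K=\mathbb Z_m\cup\{x\}$ and $X=\{x\}$. Each $i\in\mathbb Z_m$ gives $a_1,\dots,a_{h-1}$ to $i+1,\dots,i+h-1$, and gives $a_h$ to $x$.
- If $m=2h\ge4$, let $K=\mathbb Z_{2h+1}$ and $X=\{0,h\}$. Each $i$ gives $a_1,\dots,a_h$ to $i+1,\dots,i+h$ in some order. Agents $1,\dots,h-1$ give $a_h$ to $h$, agents $h+1,\dots,2h$ give it to $0$, agent $0$ gives it to $1$, and agent $h$ gives it to $h+1$.

Of any two elements of $\mathbb Z_{2d+1}$, one is among the $d$ successors of the other. This gives (B1). For $m=2$, (B2) holds because $a_1<f$. For $m\ge3$, it holds because each specified grade $a_h$ passes between $X$ and $K\setminus X$.

For each $x\in X$, choose a different $x'\in K\setminus X$ and add a path
$$x=u_0,\ u_1,\ u_2,\ u_3,\ u_4,\ u_5=x'$$
through four new agents. Each new agent $u_s$ gives 2 to $u_{s+1}$ and 1 to $u_{s-1}$. Agent $x$ gives $g$ to $u_1$, and $x'$ gives $f$ to $u_4$. Every remaining member of $K$ gets a pendant, to whom she gives $f$. There is at least one pendant; call it $t$. The network is sparse.

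Let $\pi_{\rm off}$ consist of $K$, the pairs $\{u_1,u_2\}$ and $\{u_3,u_4\}$ of each path, and the pendants as singletons. Agent $u_1$ rejects $x$, and $u_3$ rejects $u_2$. By (1), members of $K$ reject everyone to whom they give at most $f$. This proves (C1). Every triple in $K$ has two members on the same side of $X$, so (B2) gives (C2). By (B1) and wildness, each pair in $K$ has a member who weakly prefers $K$, and strictly so if $\alpha=\mathrm{SCR}$. This is (C3).

Let $\pi_{\rm on}$ consist of the pairs $\{x,u_1\}$, $\{u_2,u_3\}$, $\{u_4,x'\}$ of each path, and the pendant edges. Now $u_2$ rejects $u_1$, and $u_4$ rejects $u_3$. Members of $X$ have partners of grade $g$, so they reject all other members of $K$. Members of $K\setminus X$ have partners of grade $f$, so (B2) takes care of the remaining edges. This proves (C1). Members of $X$ strictly prefer $\pi_{\rm on}$ to $K$, which is (C4).

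**Case 2: $A\succcurlyeq\{z\}$ for all $z$.** Raise the grades of $A$ slightly to obtain a set $B$ disjoint from $A$. By monotonicity, $B\succ A$.

Arrange six blocks $K_1,\dots,K_6$ in a ring, where $K_s$ and $K_{s+1}$ share one agent $r_s$ and non-consecutive blocks are disjoint. Everyone grades each of her blocks with $A$, except that $r_s$ grades $K_{s+1}$ with $B$. Each block has $m-1\ge1$ *private* members who lie in no other block. Each private member gets a pendant, to whom she gives a grade above $a_m$. Let $t$ be a pendant at $K_1$. The network is sparse.

In $\pi_{\rm off}$ the odd blocks form, and in $\pi_{\rm on}$ the even blocks form. Private members of the other blocks are paired with their pendants, and the remaining pendants are alone.

By the assumption of this case, members of a block that forms reject everyone. This gives (C2), (C3), and (C1) for all edges that touch such a block. Any other edge between two coalitions joins private members who are with their pendants, and these reject each other. Finally, if $K_s$ does not form, then $r_s$ is in $K_{s+1}$, which she strictly prefers. This is (C4). ∎

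### Proof of Theorem 1(ii)

We reduce from satisfiability for formulas in which each clause has two or three distinct variables and each variable occurs at most three times. This problem is NP-complete [Tovey, 1984]. The use of odd cycles for clauses and of edges between conflicting literals follows Ronn [1990] and Peters and Elkind [2015].

For each literal occurrence $\ell$, take a copy of the switch and name its agent $t$ after $\ell$. For each clause $c$, take a cycle $c_0,\dots,c_4$ in which $c_s$ prefers $c_{s+1}$ to $c_{s-1}$. Join $c_0$ to the occurrences in $c$, all of which she prefers to $c_1$. Join any two complementary occurrences. All new edges carry positive grades, and $\ell$ ranks her neighbours as follows:
$$\text{her neighbour }p\text{ in the switch}\ >\ \text{complementary occurrences}\ >\ c_0.$$

Call the occurrences and the clause agents *outer* agents. The edges between occurrences of one variable form a forest, no clause repeats a variable, and each edge $\{\ell,p\}$ is a bridge. So no outer agent lies on a cycle of length 3 or 4, and the network is sparse.

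*Satisfiable $\Rightarrow$ stable.* Select one true occurrence $\ell$ in each clause $c$, and form $\{c_0,\ell\}$, $\{c_1,c_2\}$ and $\{c_3,c_4\}$. Partition the rest of the switch of a selected occurrence by $\pi_{\rm off}$. Partition all other switches by $\pi_{\rm on}$.

The conditions (C1)–(C4) remain true inside each switch. The only agents whose coalitions differ from those of their switch are the selected occurrences, who were alone and so rejected none of their friends.

On the remaining edges, $c_0$ rejects $c_1$ and $c_4$, and $c_3$ rejects $c_2$. An unselected occurrence has her favourite partner and rejects her other neighbours. Complementary occurrences are never both selected, so all edges are covered. The partition is $\alpha$-certified, and hence $\alpha$-stable and SIS-stable.

*Stable $\Rightarrow$ satisfiable.* Let $\pi$ be core stable. By Lemma 3, each outer agent is alone or paired with a neighbour.

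Suppose $c_0$ is not paired with an occurrence. Since five is odd, some $c_s$ is paired with neither $c_{s-1}$ nor $c_{s+1}$. She prefers $\{c_{s-1},c_s\}$ to her coalition. So does $c_{s-1}$, who is paired neither with $c_s$ nor with an occurrence. This contradicts core stability.

Thus every $c_0$ is paired with an occurrence. No two of these occurrences are complementary, as they would form a blocking pair. Setting them true satisfies the formula. ∎

## 6 Applications

To classify a class of games, we only need to compare sets of grades with their medians. Preferences over agents are strict throughout, and being alone has value 0.

**Roommates, $\mathcal W$- and $\mathcal{WB}$-preferences.** Here an acceptable set is worse than every singleton above its minimum, so these liftings are CR-tame. Theorem 2 recovers the known algorithms and extends them to SIS. It applies however ties between coalitions with the same worst member are broken. Theorem 4 gives hardness for the SNS entries of $\mathcal W$- and $\mathcal{WB}$-preferences without ties, which are blank in the table of Peters and Elkind.

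**Ordered Weighted Averages.** For each $m$, fix non-negative weights $w^m_1,\dots,w^m_m$ with sum 1. Value $\{a_1<\dots<a_m\}$ at $\sum_s w^m_sa_s$, with vetoes. Let $h=\lceil m/2\rceil$.

If some position above $h$ has positive weight, then large grades in the positions above $h$ push the value above $a_h$, which gives an SCR-wild set. Otherwise the value is at most $a_h$, with equality exactly when $w^m_h=1$. Hence:

- SCR-EXISTENCE is in P if no weight ever lies above the median.
- CR- and SIS-EXISTENCE are in P if, in addition, some weight lies below the median for each $m\ge3$.

All other cases are NP-hard. For example, all three problems are easy when agents average the $\lceil m/2\rceil$ lowest grades.

**Quantile and Median Games.** For $0<q\le1$, value a set at $a_{\lceil qm\rceil}$. This is SCR-tame exactly when $q\le1/2$, the bound being forced by $m=2$. It is CR-tame exactly when $q\le1/4$. This bound is forced by $m=4$, and it suffices because $\lceil m/4\rceil<\lceil m/2\rceil$ for all $m\ge3$.

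The case $q=1/2$ is an ordinal version of the median games proposed by Hajduková [2006], with the median taken over the other members. Its strict core is tractable although its core is NP-hard. For $1/4<q\le1/2$, hardness holds even if nobody has an enemy. Giving non-neighbours very small positive grades realizes any network, so Theorem 3 applies.

**B-hedonic and Midrange Games.** Agents value a coalition of friends at its best grade, or at the average of its best and worst grades. Enemies make a coalition unacceptable, by definition in the first class and through very negative utilities in the second. In both classes $\{1,5\}\succ\{2\}$, so CR-, SIS- and SCR-EXISTENCE are NP-hard. Peters and Elkind obtain the first two results using ties, and leave the strict core open.

**Additively Separable and Fractional Games.** Very negative utilities act as vetoes, and again $\{1,5\}\succ\{2\}$. This one comparison recovers the known NP-hardness for all three concepts.

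## 7 Conclusions

For every monotone, enemy-averse lifting of strict preferences, and for each of seven stability concepts, we have determined whether existence can be decided in polynomial time, assuming P $\ne$ NP. The stable roommates algorithm accounts for all tractable cases. For the core, the strict core and strong individual stability, it applies exactly as long as the lone wolf theorem holds.

Our results do not locate the hard cases within the polynomial hierarchy, and they do not classify the strict core when ties are allowed. It would also be interesting to classify preferences under which a few friends can outweigh any number of enemies. There, $\mathcal B$-preferences show that a second source of tractability exists.

## A Proof of Theorem 2

**The conditions are necessary.** Let $\pi$ be $\alpha$-stable. If $\alpha=\mathrm{CR}$, Lemma 1 shows that $\pi$ has no coalition of size four or more. If $\alpha=\mathrm{SCR}$, it shows that every such coalition splits into pairs with all members indifferent. Splitting preserves stability and the set of singletons. So we may assume that all coalitions have size at most three.

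Consider a triple $T\in\pi$. By aversion, its members are mutual friends. By tameness, each strictly prefers the pair with her favourite in $T$ to $T$. No two members are therefore each other's favourites, so the favourites form a 3-cycle. The predecessor of $i$ on this cycle is her less preferred companion, and strictly prefers their pair to $T$. Stability thus forces $i$ to prefer $T$ to this pair, weakly if $\alpha=\mathrm{CR}$ and strictly if $\alpha=\mathrm{SCR}$.

Let $\tau$ fix the singletons of $\pi$, transpose its pairs, and send each member of a triple to her favourite. If $v_i(j)>v_i(\tau^{-1}(i))$, then $\{i,j\}\succ_i\pi(i)$. This is clear when $|\pi(i)|\le2$, and is tameness when $|\pi(i)|=3$. Since no pair CR-blocks $\pi$, the permutation $\tau$ is stable.

By Tan's theorem, $\sigma$ and $\tau$ have the same odd cycles. This proves (1), (2) and the claim about agents who are alone.

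**The conditions are sufficient.** Let $\pi$ consist of the cycles of $\sigma$. Then $\pi(i)\succcurlyeq_i\{i,\sigma^{-1}(i)\}$ for all $i$, so $\pi$ is IR.

Take $i$ and $j$ in different coalitions. If they are not mutual friends, one rejects the other. Otherwise one of them, say $i$, has $v_i(j)\le v_i(\sigma^{-1}(i))$, because $\sigma$ is stable. Grades are distinct, so the inequality is strict and $i$ rejects $j$. This is (C1).

Every pair inside a triple has the form $\{i,\sigma^{-1}(i)\}$, so (2) gives (C3). Conditions (C2) and (C4) are vacuous. By Lemma 2, $\pi$ is $\alpha$-stable and SIS-stable. ∎

Computing $\sigma$ and checking (1) and (2) takes polynomial time. Since SIS-stable partitions are core stable, Theorem 1(i) follows for all three concepts.

## B Proof of Theorem 3

Equip the rule with vetoes, and let $\Gamma$ be the network that Section 5 constructs from a formula. Its grades are positive and come from a fixed finite set. Let $\varepsilon>0$ be smaller than all of them.

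Take two copies of $\Gamma$. Join each agent $u=w_0$ to her twin $u^*$ by a new path
$$u,\ w_1,\ w_2,\ w_3,\ w_4,\ w_4^*,\ w_3^*,\ w_2^*,\ w_1^*,\ u^*,$$
and write $w_5=w_4^*$. Agent $u$ gives $\varepsilon$ to $w_1$. For $1\le s\le4$, agent $w_s$ gives 2 to $w_{s-1}$ and 1 to $w_{s+1}$. The other half of the path is symmetric. The resulting network $\Gamma^+$ is sparse. Let $G\in\mathcal C$ realize it.

Call an agent *outnumbered* in $S$ if she has fewer than $|S|/2$ neighbours in $S$. This includes being alone. In $G$, she strictly prefers every pair with a neighbour to $S$.

**Satisfiable $\Rightarrow$ stable.** Use the certified partition of Section 5 in both copies. If $u$ is not alone in it, add $\{w_1,w_2\}$, $\{w_3,w_4\}$ and their mirror images. If $u$ is alone, use instead $\{u,w_1\}$, $\{w_2,w_3\}$, their mirror images, and $\{w_4,w_4^*\}$.

On an unused edge $\{w_s,w_{s+1}\}$, agent $w_s$ rejects $w_{s+1}$. For $s\ge1$ she has her favourite partner, and for $s=0$ this follows from the choice of $\varepsilon$. All earlier rejections persist. So the new partition $\pi$ is $\alpha$-certified in the game of $\Gamma^+$ with vetoes, and satisfies (†) there.

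In $G$, everyone weakly prefers $\pi$ to some pair with a neighbour. A coalition that SCR-blocks $\pi$ in $G$ therefore has no outnumbered member, and is a clique by Lemma 3. The two games agree on cliques, and $\pi$ consists of cliques. Hence (†) holds in $G$, and $\pi$ is $\alpha$-stable and SIS-stable.

**Stable $\Rightarrow$ satisfiable.** Let $\pi$ be core stable in $G$, and fix an agent $u$ of the first copy. Below, being outnumbered refers to an agent's coalition in $\pi$.

*Claim 1. If $w_{s-1}$ is outnumbered, where $1\le s\le4$, then her coalition contains $w_s$ and $w_{s+1}$ and has at most four members.*

Agent $w_s$ is not paired with $w_{s-1}$, since $w_{s-1}$ is outnumbered. If $w_s$ were outnumbered or paired with $w_{s+1}$, then $\{w_{s-1},w_s\}$ would block. So $w_s$ is together with both her neighbours and is not outnumbered, which gives the claim.

*Claim 2. If $|\pi(u)|\le4$, then $\pi(u)$ does not contain both $w_1$ and $w_2$.*

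Otherwise there is $s\in\{2,3\}$ with $w_s\in\pi(u)$ and $w_{s+1}\notin\pi(u)$. Then $w_s$ is outnumbered, contrary to Claim 1.

The two claims show that $u$ is not outnumbered. They also show that $w_1\notin\pi(u)$ whenever $|\pi(u)|\ge3$. For if $w_1$ were in this coalition, it would contain $w_2$ and have size at most four. This follows from Claim 1 if $w_1$ is outnumbered, and from the definition if she is not.

Now let $u$ be an outer agent and suppose $|\pi(u)|\ge3$. She has two neighbours in $\pi(u)$, and neither is $w_1$. Both belong to the first copy of $\Gamma$, so neither is outnumbered. By Lemma 3 they are adjacent, although $u$ lies on no triangle.

Hence every outer agent is paired with a neighbour. Since $w_1$ is her last choice, the final argument of Section 5 applies unchanged and yields a satisfying assignment. ∎

## C Proof of Theorem 4

Given a 3SAT formula, we construct a game that has a stable partition exactly when the formula is unsatisfiable. The first step adapts the reduction for paths with forbidden pairs due to Gabow *et al.* [1976].

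Build a digraph $D$ with one *hub* for each clause, arranged cyclically. For each occurrence in a clause, add a directed path from its hub to the next hub, through new vertices. For each two complementary occurrences, choose one inner vertex on each of their paths and call these two vertices *mates*. Make the paths long enough that consecutive hubs and chosen vertices are at least five arcs apart. Give every other vertex a new mate outside $D$, and write $i'$ for the mate of $i$.

A directed cycle of $D$ picks one occurrence from each clause. So the formula is satisfiable exactly when $D$ has a directed cycle that contains no two mates.

The agents are the vertices of $D$ and their mates. Each agent $i$ gives grade 1 to $i'$, and gives distinct higher grades to the agents $e'$ for which $i\to e$ is an arc. Everyone else is her enemy.

Consider the multigraph with an edge for each pair of mates and an edge $\{i,e'\}$ for each arc $i\to e$. Contracting the mate edges gives $D$ with mates identified, in which every undirected cycle has length at least five. The mate edges form a matching, so our multigraph is simple and has no cycle of length 3 or 4.

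Thus only mates are mutual friends. By Lemma 3, applied with no blocks, the IR coalitions are the singletons and the pairs of mates. The partition $\mu$ into mates is therefore the only one that can be core stable.

**Satisfiable $\Rightarrow$ no stable partition.** Let $Z$ be a directed cycle without two mates. For each arc $i\to e$ of $Z$, pair $i$ with $e'$. The agents $e'$ are distinct and lie outside $Z$, and their mates lie on $Z$. So the vertices of $Z$ can reach this partition from $\mu$, and all of them strictly gain. Hence $\mu$ is neither SNS- nor SSNS-stable.

**Unsatisfiable $\Rightarrow$ $\mu$ is stable.** Suppose $H$ SSNS-blocks $\mu$ by reaching $\pi'$. We show that the formula is satisfiable.

Let $S\in\pi'$ meet $H$. The members of $S\cap H$ strictly prefer $S$ to being alone, so each has at least $|S|/2$ neighbours in $S$. By Lemma 3 they are pairwise adjacent, so there are at most two. The members of $S\setminus H$ were together in $\mu$, so there are at most two of them as well, and if there are two they are adjacent.

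Suppose $|S|\ge3$. Then each member of $S\cap H$ has at least two neighbours in $S$. If there is one such member, $S$ is a triangle. If there are two, each has a neighbour in $S\setminus H$, which gives a triangle or a 4-cycle. Both are impossible, so $S$ is a pair.

Let $H^+$ be the non-empty set of members of $H$ who are no longer with their mates. Each $i\in H^+$ is paired with $e'$ for some arc $i\to e$. Since $e'$ regards $i$ as an enemy, $e'\notin H$. Since $e'$ has been separated from $e$, we get $e\in H^+$.

Following these arcs yields a directed cycle inside $H^+$, all of whose vertices have their mates outside $H$. This cycle contains no two mates, so the formula is satisfiable. For an unsatisfiable formula, $\mu$ is therefore SSNS-stable, and hence SNS-stable. ∎
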